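\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Hom}{Hom}

\title{Taking $p$-th roots of constant-depth circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic $p$, the closure theorems for factors of algebraic circuits give a small circuit only for a power $g^{p^\ell}$ of an irreducible factor $g$. The known general ways of recovering $g$ have a cost that is exponential in the degree or in the number of variables.

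We show that constant-depth circuits escape this cost. If $f^{p^\ell}$ has a constant-depth circuit of size $s$ and $f$ has individual degree $r$, then $f$ has a circuit of size $2^{\poly(p^\ell,r,\log s)}$. Consequently, over every finite field, all factors of a constant-depth circuit of polylogarithmic individual degree have circuits of quasipolynomial size. With no assumption on individual degrees or multiplicities, all factors of a constant-depth circuit of degree $d$ have circuits of size $2^{d^{1-\eps}\poly(\log s)}$.

The proof replaces the inseparable equation $Y^p=f^p$ by a system of rank conditions on the coefficients of $f$. We show that this system is nonsingular and solve it by Newton iteration. The same argument reduces constant-depth circuits for integer polynomials of low individual degree modulo any prime, whatever constants and denominators they use.
\end{abstract}

\section{Introduction}

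Suppose that a polynomial $f^p$ over a field of characteristic $p$ is easy to compute. How hard can $f$ be? Over a finite field, a \emph{value} of $f$ is obtained from a value of $f^p$ by inverting the Frobenius map. An algebraic circuit has to compute $f$ as a formal polynomial, and it has no gate for this operation.

This question separates what is known about factorization in characteristic zero from what is known in characteristic $p$. In characteristic zero, factors are only polynomially harder than the polynomial they divide. Kaltofen \cite{Kal89} proved this for circuits, Sinhababu and Thierauf \cite{ST20} for branching programs, and Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf \cite{BKR25a} for formulas and constant-depth circuits. In characteristic $p$, if $g$ has multiplicity $p^\ell e$ with $p\nmid e$, then the methods of \cite{Kal89,BKR25a,BKR25b} compute $g^{p^\ell}$ and stop there. The paper \cite{BKR25a} ends with two questions. The first, on whitebox identity testing, was answered in \cite{BKR26}. The second is the question of $p$-th roots; see also the survey \cite{BDS25}.

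Little is known about it. Andrews \cite{And20} extracts $p$-th roots with an overhead exponential in the number of variables $n$. Writing out all monomials costs about $\binom{n+d}{d}$ in degree $d$. Bhargav, Dwivedi and Saxena \cite{BDS24} proved that $\mathsf{VNP}$ is closed under factorization over finite fields, which gives an exponential sum for the root. To our knowledge, no bound of the form $2^{n^{1-\eps}}$ was known even when $f$ is multilinear and $f^2$ has a constant-depth circuit of polynomial size over $\F_2$.

\subsection{Our results}

We prove a quasipolynomial bound in that case. Throughout, circuits on $n$ variables have size $s\ge\max(n,4)$, and the \emph{individual degree} of a polynomial is its largest degree in any one variable.

\begin{theorem}[Roots]\label{thm:roots}
For every $\Delta$ there is a constant $c$ such that the following holds. Let $\F$ be any field of characteristic $p$, let $q=p^\ell$, and let $f\in\F[x_1,\dots,x_n]$ have individual degree at most $r$, where $r\ge1$. Suppose that $f^q$ has a circuit of size $s$ and depth $\Delta$ over some extension of $\F$. Then $f$ has a circuit over $\F$ of size
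\[
2^{(qr\log s)^{c}}.
\]
If $\F$ is finite and the given circuit is over $\F$, a randomized algorithm finds such a circuit in time $2^{(qr\log s)^c}\poly(\log|\F|)$.
\end{theorem}

For factors we obtain the following. Its second part assumes nothing about the individual degrees, the multiplicities or the characteristic.

\begin{theorem}[Factors]\label{thm:factors}
For every $\Delta$ there are constants $c$ and $\eps>0$ such that the following holds. Let $\F$ be any finite field, let $f\neq0$ have a circuit of size $s$ and depth $\Delta$ over $\F$, and let $g\in\F[x_1,\dots,x_n]$ be any factor of $f$.
\begin{enumerate}
\item If $f$ has individual degree $r\ge1$, then $g$ has a circuit over $\F$ of size $2^{(r\log s)^c}$.
\item If $f$ has degree $d\ge1$, then $g$ has a circuit over $\F$ of size $2^{d^{1-\eps}(\log s)^c}$.
\end{enumerate}
\end{theorem}

\begin{remark}
These theorems do not settle the question of \cite{BKR25a} in full. That question concerns general circuits and asks for polynomial size. We need the input to have constant depth, and our bound is quasipolynomial only when $q$ and $r$ are polylogarithmic.
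\end{remark}

\begin{remark}
The circuits that we construct have unbounded depth. In Theorem~\ref{thm:roots}, which descends to the base field, this cannot be avoided. Let $k$ be a power of two, and consider the elementary symmetric polynomial of degree $k$ in $2k-1$ variables. By Ben-Or's interpolation it has a small depth-three circuit over $\overline{\F}_2$. On $\F_2^{2k-1}$ it computes Majority, so its constant-depth circuits over $\F_2$ have size $2^{k^{\Omega(1)}}$ by Razborov's theorem \cite{Raz87}.
\end{remark}

\subsubsection{Applications}

\paragraph{Reduction modulo a prime:}
Circuits for integer polynomials often use algebraic numbers, or divide by integers such as $d!$. Such a circuit can be reduced modulo a suitably chosen prime, as in \cite{Bur00}, but it says nothing directly about a prime that divides its denominators. Our method works for every prime.

\begin{theorem}[Reduction modulo $p$]\label{thm:modp}
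For every $\Delta$ there is a constant $c$ such that the following holds. If $f\in\Z[x_1,\dots,x_n]$ has individual degree $r\ge1$ and a circuit of size $s$ and depth $\Delta$ over $\mathbb C$, then for every prime $p$ the polynomial $f\bmod p$ has a circuit over $\F_p$ of size $2^{(r\log s)^c}$.
\end{theorem}

\subsection{Proof overview}

\subsubsection*{The difficulty with inseparable equations}

Newton iteration and the identity of Furstenberg used in \cite{BKR25a} both recover a root from an equation by means of its derivative. The equation $Y^p-f^p=0$ has derivative zero. One can instead run the circuit for $f^p$ on the inputs $x_i^{1/p}$, but these generate an extension of degree $p^n$. We therefore look for different equations for $f$.

\subsubsection*{Main ideas}

If $f^q$ has a small circuit, then so does $f(x_1^q,\dots,x_n^q)$. Thus any equation that holds for the coefficients of all small constant-depth circuits gives an equation for the coefficients of $f$. The same is true when $f$ is viewed as a polynomial in only $k$ of its variables, with coefficients that depend on the others. The circuit then has $p$-th roots of the other variables among its constants, but the equation does not mention the constants.

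Arbitrary equations could again be inseparable. We use equations of the form $\rank L(f)\le\rho$, with $L$ linear, because their linearization is easy to control: every tangent vector $v$ satisfies $\rank L(v)\le2\rho$. The proof has three steps.
\begin{enumerate}
\item We construct a linear map $L$ on polynomials in $\poly(\kappa,\log s)$ variables. It has low rank on constant-depth circuits of size $s$, and high rank on some multilinear polynomial in $y_1^\kappa,y_2^\kappa,\dots$. The construction works in every characteristic.
\item We deduce that, after a generic shift, no nonzero tangent vector is divisible by all $k$ variables. Newton iteration then computes the coefficients of the monomials that contain all $k$ variables from the remaining coefficients.
\item We introduce the variables of $f$ one at a time. At each stage we keep only the coefficients of monomials that involve fewer than $k$ of the remaining variables. The second step supplies the missing coefficients, so the costs of the $n$ stages add up rather than multiply.
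\end{enumerate}

\subsubsection{Connections to earlier work}

Our map $L$ is a relative of Kayal's shifted partial derivatives \cite{Kay12}. Weighting two groups of variables in an irrational ratio is the idea of Limaye, Srinivasan and Tavenas \cite{LST21}. Amireddy et al.\ \cite{AGKST23} carried it over to shifted partial derivatives, and Forbes \cite{For24} extended the bounds of \cite{LST21} to all fields. The lower bound of \cite{OAI26} for homogeneous depth-five circuits is also closely related, and we do not claim as new the device of letting one group of variables act as derivatives and the other as multipliers. Our circuits are not homogeneous, and we handle their product gates by a formal Wiener--Hopf factorization.

The fact about tangent vectors goes back to Flanders \cite{Fla62}. Building a circuit from an equation is the theme of the hardness-randomness arguments in \cite{KI04,GKSS19}. Bik, Draisma, Lampert and Ziegler \cite{BDLZ25} use equations to control strength under limits and field extensions. Our use of a generic shift is close to the cone-closed bases of Forbes, Ghosh and Saxena \cite{FGS18}.

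\subsection*{Organization}

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:rank} constructs the map $L$; later sections use only the statement of Theorem~\ref{thm:rank}. Section~\ref{sec:closure} proves the size bounds for roots and factors. Section~\ref{sec:apps} gives the algorithm and the reduction modulo $p$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:}
\begin{itemize}\itemsep0pt
\item Circuits have sum and product gates of unbounded fan-in, with field constants allowed on leaves and wires. Size is the number of wires. A circuit of size $s$ and depth $\Delta$ has degree at most $s^\Delta$.
\item $\Hom_{\le t}(g)$ and $\Hom_{>t}(g)$ are the sums of the terms of $g$ of degree at most $t$ and greater than $t$.
\item Letters such as $x,y,u,z$ denote tuples, and $u^a=\prod_iu_i^{a_i}$. We write $|a|=\sum_i a_i$, and $\one_S$ for the indicator vector of a set $S$. Logarithms are to base $2$.
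\end{itemize}

\subsection{Tangent vectors to matrices of bounded rank}

\begin{lemma}\label{lem:tangent}
Let $X$ and $Y$ be matrices of the same shape over a field, with $\rank X=R$. If every $(R+1)\times(R+1)$ minor of $X+\eps Y$ is divisible by $\eps^2$, where $\eps$ is a variable, then $Y(\ker X)\subseteq\im X$ and $\rank Y\le2R$.
\end{lemma}
\begin{proof}
Invertible row and column operations preserve the span of the minors of a given order. So we may assume $X=\left(\begin{smallmatrix}I_R&0\\0&0\end{smallmatrix}\right)$. For $i,j>R$, the minor on rows $[R]\cup\{i\}$ and columns $[R]\cup\{j\}$ is $\eps Y_{ij}+O(\eps^2)$. Hence $Y_{ij}=0$, which gives both conclusions.
\end{proof}

\subsection{Some known results on algebraic circuits}

We use three standard facts, valid over every field. The $N\times N$ determinant has a circuit of size $\poly(N)$ \cite{Ber84}. If $g$ has a circuit of size $S$, of any degree, then $\Hom_{\le d}(g)$ has one of size $S\cdot\poly(d)$ \cite{Str73}. If a polynomial over $\F$ has a circuit of size $S$ over an extension of degree $e$, then it has one of size $S\cdot\poly(e)$ over $\F$, obtained by computing in a basis of the extension.

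The next result is needed only for Theorem~\ref{thm:factors}.

\begin{theorem}[\cite{BKR25a}]\label{thm:bkr}
Let $\F$ be a finite field of characteristic $p$. Let $f$ be an $n$-variate polynomial of degree $d$ with a circuit of size $s$ and depth $\Delta$ over $\F$. If $g$ is an irreducible factor of $f$ of multiplicity $p^\ell e$, where $p\nmid e$, then $g^{p^\ell}$ has a circuit of size $\poly(s,d,n)$ and depth $\Delta+O(1)$ over $\overline\F$.
\end{theorem}

\section{Rank conditions for constant-depth circuits}\label{sec:rank}

\begin{theorem}\label{thm:rank}
For every $\Delta\ge1$ there is a constant $c_0$ such that the following holds for all integers $s\ge4$ and $\kappa\ge1$. There are integers $m_\kappa\le(\kappa\log s)^{c_0}$ and $\rho_\kappa\ge0$, and a linear map $L_\kappa$ from $\Z[y_1,\dots,y_{m_\kappa}]$ to integer matrices with at most $2^{(\kappa\log s)^{c_0}}$ rows and columns, with these properties.
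\begin{enumerate}
\item Over every field, $\rank L_\kappa(g)\le\rho_\kappa$ for every $g$ that has a circuit of size at most $s$ and depth at most $\Delta$.
\item Over every infinite field, there is a multilinear $P$ with $\rank L_\kappa\bigl(P(y_1^\kappa,\dots,y_{m_\kappa}^\kappa)\bigr)>2\rho_\kappa$.
\end{enumerate}
\end{theorem}

\subsection{The linear map}

For an integer $C=C(\Delta)$, set
\[
T=C\kappa\lceil\log s\rceil,\quad h_2=T^{17^\Delta},\quad h_1=\lfloor\sqrt2\,h_2\rfloor,\quad A=\kappa h_1,\quad B=\kappa h_2,\quad D=A+B.
\]
Since $D\le3T^{17^\Delta+1}$, we can fix $C$ so that, for all $s$ and $\kappa$,
\begin{equation}\label{eq:T}
T\ge\max\{8,\kappa,\log(D+1)\}\qquad\text{and}\qquad(3sD^4)^\Delta\,2^{-T}\le\tfrac1{900}.
\end{equation}
Let $n_0=100D^2$ and $m_\kappa=2(n_0+1)$. In this section we call the variables $u_0,\dots,u_{n_0}$ and $v_0,\dots,v_{n_0}$. The \emph{bidegree} of a monomial is the pair of its degrees in $u$ and in $v$. The \emph{components} of a polynomial are its bihomogeneous parts.

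Put $\lambda_1=1/\kappa$ and $\lambda_2=\sqrt2/\kappa$, and define the \emph{imbalance} of a bidegree by $\delta(i,j)=\lambda_2j-\lambda_1i$. Then $0\le\delta(A,B)<1$. For $(i,j)\in\N^2\setminus\{0\}$ we have $|2j^2-i^2|\ge1$, and so
\begin{equation}\label{eq:dioph}
|\delta(i,j)|\ge\frac1{\kappa(\sqrt2j+i)}\ge\frac1{2\kappa(i+j)}.
\end{equation}

Let $\nu(e)=\binom{e+n_0}{n_0}$ be the number of $\alpha\in\N^{n_0+1}$ with $|\alpha|=e$. For $i=1,2$, let $a_i=\lceil n_0/(2^{\lambda_i}-1)\rceil$.

\begin{lemma}\label{lem:dim}
If $e,e'$ are integers within distance $2D$ of $a_i$, then $\nu(e')\le2\cdot2^{\lambda_i(e'-e)}\nu(e)$.
\end{lemma}
\begin{proof}
We have $\nu(x)/\nu(x-1)=1+n_0/x$. The function $\log(1+n_0/x)$ equals $\lambda_i$ at $x^*=n_0/(2^{\lambda_i}-1)\ge50D^2$, and its derivative has absolute value at most $1/(x\ln2)$. For $|x-x^*|\le3D$ it is therefore within $3D/(47D^2\ln2)\le1/(10D)$ of $\lambda_i$. Now multiply at most $4D$ consecutive ratios.
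\end{proof}

Let $\Omega=\{0,\dots,A\}\times\{0,\dots,B\}$, so that $|\Omega|\le D^2$. Fix a field $\K$. For $(i,j)\in\Omega$, let $M_{(i,j)}$ be the $\K$-vector space with basis
\[
\{(\alpha,\beta)\in\N^{n_0+1}\times\N^{n_0+1}:\ |\alpha|=a_1-i,\ |\beta|=a_2+j\}.
\]
The variable $u_l$ acts by decreasing $\alpha_l$ by one, and it gives zero if $\alpha_l=0$. The variable $v_l$ acts by increasing $\beta_l$ by one. These operators commute. So a polynomial of bidegree $\gamma$ gives a map $M_\theta\to M_{\theta+\gamma}$ whenever $\theta,\theta+\gamma\in\Omega$.

Let $N_0=\dim M_{(0,0)}$ and $\omega(\theta)=4N_02^{\delta(\theta)}$. Lemma~\ref{lem:dim} gives
\begin{equation}\label{eq:dim}
\dim M_\theta\le\omega(\theta)\quad\text{for all }\theta\in\Omega,\qquad\dim M_{(A,B)}\ge N_0/4.
\end{equation}

We define $L_\kappa(g)$ to be the matrix of the map $M_{(0,0)}\to M_{(A,B)}$ given by the component of $g$ of bidegree $(A,B)$, and we set $\rho_\kappa=\lfloor N_0/150\rfloor$. The map $L_\kappa$ is defined over $\Z$. Since $a_i\le2\kappa n_0+1$, its matrices have $2^{O(\kappa n_0)}$ rows and columns. As $n_0$ is polynomial in $\kappa\log s$, the size bounds of Theorem~\ref{thm:rank} hold.

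\subsection{Constant-depth circuits have low rank}

In this subsection we compute modulo the monomials whose bidegree is outside $\Omega$. For $g$ of bidegree $\gamma\in\Omega$, define
\[
\mu(g)=\max_{\theta:\ \theta,\,\theta+\gamma\in\Omega}\ \frac{\rank(g:M_\theta\to M_{\theta+\gamma})}{\sqrt{\omega(\theta)\,\omega(\theta+\gamma)}}.
\]
For a general $g$, let $\mu(g)$ be the sum of $\mu$ over the components of $g$. Then $\mu$ is subadditive and $\mu(1)\le1$. It is unchanged by nonzero scalars, and it does not increase when components are dropped.

\begin{lemma}\label{lem:mult}
If $h$ has bidegree $\gamma'$, then $\mu(gh)\le2^{-|\delta(\gamma')|/2}\mu(g)$. Consequently, $\mu(gh)\le D^2\mu(g)$ for all $g$ and $h$.
\end{lemma}
\begin{proof}
We may assume that $g$ has a bidegree $\gamma$. The map $gh:M_\theta\to M_{\theta+\gamma+\gamma'}$ factors through $g:M_\theta\to M_{\theta+\gamma}$, and also through $g:M_{\theta+\gamma'}\to M_{\theta+\gamma+\gamma'}$. Divide the two resulting rank bounds by $\sqrt{\omega(\theta)\omega(\theta+\gamma+\gamma')}$. They become $2^{-\delta(\gamma')/2}\mu(g)$ and $2^{\delta(\gamma')/2}\mu(g)$, and we take the smaller. For the last statement, sum over the at most $D^2$ components of $h$.
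\end{proof}

\begin{lemma}[Product gates]\label{lem:product}
Let $t\ge T$ be an integer, and let $G$ be a product of at most $s$ polynomials of degree at most $t$. Then $\mu(\Hom_{>t^{17}}(G))\le2sD^42^{-T}$.
\end{lemma}
\begin{proof}
We may assume that all factors have nonzero constant term. Indeed, add a new variable $\eps$ to each factor, prove the bound over $\K(\eps)$, and set $\eps=0$; ranks can only drop. After scaling, all constant terms are $1$. Put $\tau=t^7$.

Let $g$ be one of the factors, and let $\mathcal A$ be the algebra generated by its nonconstant components. There are at most $t^2$ of these. Hence $\mathcal A$ is spanned by at most $(D+1)^{t^2}\le2^{t^3}$ products of them. Each product is bihomogeneous, so $\mathcal A$ is closed under taking components. A product of degree greater than $\tau$ has more than $\tau/t$ factors. By \eqref{eq:dioph} and Lemma~\ref{lem:mult}, its measure is at most $2^{-\tau/(4\kappa t^2)}\le2^{-t^4/4}$. Therefore
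\begin{equation}\label{eq:tail}
h\in\mathcal A\ \text{ and }\ \Hom_{\le\tau}(h)=0\quad\Longrightarrow\quad\mu(h)\le2^{t^3-t^4/4}\le2^{-T}.
\end{equation}

Next we construct $g^+,g^-\in\mathcal A$, of degree at most $\tau$ and with constant term $1$, such that $\Hom_{\le\tau}(g-g^+g^-)=0$. All nonconstant components of $g^+$ will have positive imbalance, and those of $g^-$ will have negative imbalance. With subscripts denoting total degree, we need
\[
g^+_e+g^-_e=g_e-\sum_{0<i<e}g^+_i\,g^-_{e-i}\qquad(1\le e\le\tau).
\]
By induction on $e$, the right side is a known element of $\mathcal A$. None of its components has imbalance zero, so we assign each to $g^+_e$ or $g^-_e$ according to its sign. By \eqref{eq:tail}, $\mu(g-g^+g^-)\le2^{-T}$.

Let $G^+$ be the product of the $g^+$ over all factors $g$ of $G$, and define $G^-$ likewise. Replacing one factor at a time and using Lemma~\ref{lem:mult} gives
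\[
\mu(G-G^+G^-)\le sD^22^{-T}.
\]
The bidegree of a nonzero degree-$e$ component of $G^+$ is a sum of at least $e/\tau$ nonzero bidegrees. Each of them has degree at most $\tau$ and positive imbalance. By \eqref{eq:dioph}, the component has $|\delta|\ge e/(2\kappa\tau^2)$. The same holds for $G^-$. So if a component of $G^+$ and a component of $G^-$ have degrees adding up to more than $t^{17}$, their product has measure at most $2^{-t^{17}/(4\kappa\tau^2)}\le2^{-t^2/4}\le2^{-T}$. There are at most $D^4$ such pairs. The total is at most $(sD^2+D^4)2^{-T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}, part 1]
Let $t_i=T^{17^i}$ and $\eta_i=(3sD^4)^i2^{-T}$. We claim that a polynomial $g$ computed at depth at most $i$ satisfies $\mu(\Hom_{>t_i}(g))\le\eta_i$. This is clear for leaves, and for sum gates it follows from subadditivity. At a product gate, replace each input by its part of degree at most $t_{i-1}$. By Lemma~\ref{lem:mult}, the product changes by a polynomial of measure at most $sD^2\eta_{i-1}$. Lemma~\ref{lem:product} then gives
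\[
\mu(\Hom_{>t_i}(g))\le sD^2\eta_{i-1}+2sD^42^{-T}\le\eta_i.
\]
Finally, $A+B>t_\Delta$. By \eqref{eq:T}, the output $g$ satisfies
\[
\rank L_\kappa(g)\le\eta_\Delta\sqrt{\omega(0,0)\,\omega(A,B)}\le6N_0\eta_\Delta\le N_0/150.\qedhere
\]
\end{proof}

\subsection{A polynomial of high rank}

The \emph{collision probability} of a random variable is the probability that two independent copies of it are equal.

\begin{lemma}\label{lem:collision}
Let $(i,e)$ be $(1,a_1-A)$ or $(2,a_2)$. Choose, uniformly and independently, $\alpha\in\N^{n_0+1}$ with $|\alpha|=e$ and a set $S$ of $h_i$ coordinates. Then $\alpha+\kappa\one_S$ has collision probability at most $8/\nu(e+\kappa h_i)$.
\end{lemma}
\begin{proof}
Write $h=h_i$ and $\lambda=\lambda_i$. Condition on the sets $S,S'$ of the two copies, and let $X=|S\cap S'|$. The possible common values are the vectors of sum $e+\kappa h$ that dominate $\kappa\one_{S\cup S'}$. By Lemma~\ref{lem:dim}, the conditional probability of a collision is
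\[
\frac{\nu(e-\kappa(h-X))}{\nu(e)^2}\le2\cdot2^{-\lambda\kappa(h-X)}\cdot\frac{2\cdot2^{\lambda\kappa h}}{\nu(e+\kappa h)}\le\frac{4\cdot3^X}{\nu(e+\kappa h)}.
\]
Moreover, $\mathbb E[3^X]=\sum_j2^j\,\mathbb E\binom Xj\le\sum_j\binom hj(2h/n_0)^j\le\exp(2h^2/n_0)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}, part 2]
Consider the monomials $Q=u^{\kappa\one_{S_1}}v^{\kappa\one_{S_2}}$ with $|S_1|=h_1$ and $|S_2|=h_2$. Let $X$ be a matrix of largest rank $R$ in the span of the matrices $L_\kappa(Q)$. It suffices to prove $R\ge N_0/72$. The field is infinite, so all minors of order $R+1$ of $X+\eps L_\kappa(Q)$ vanish identically. By Lemma~\ref{lem:tangent}, each $Q$ maps $\ker X$ into $\im X$.

Call the basis elements of $M_{(0,0)}$ \emph{sources} and those of $M_{(A,B)}$ \emph{targets}, and order both lexicographically. Let $U$ be the set of sources that are not the leading term of any vector in $\ker X$. Let $U'$ be the set of leading terms of vectors in $\im X$. Then $|U|=|U'|=R$. On the sources that it does not kill, $Q$ acts by a translation, which preserves the order. Hence, if $Q$ sends a source outside $U$ to a target, that target lies in $U'$.

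Choose $\alpha,\beta,S_1,S_2$ uniformly and independently, with $|\alpha|=a_1-A$ and $|\beta|=a_2$. The corresponding $Q$ sends the source $(\alpha+\kappa\one_{S_1},\beta)$ to the target $(\alpha,\beta+\kappa\one_{S_2})$. So the source lies in $U$ or the target lies in $U'$. By Lemma~\ref{lem:collision} and \eqref{eq:dim}, their collision probabilities are at most $8/N_0$ and $32/N_0$. The Cauchy--Schwarz inequality gives
\[
1\le\sqrt{8R/N_0}+\sqrt{32R/N_0}=3\sqrt{8R/N_0}.
\]
Thus $R\ge N_0/72>2\rho_\kappa$.
\end{proof}

\section{Circuits for roots and factors}\label{sec:closure}

We first isolate the only property of $f$ that the construction uses.

\begin{definition}
Let $L_\kappa,m_\kappa,\rho_\kappa$ be given by Theorem~\ref{thm:rank} for size $s$ and depth $\Delta$. A polynomial $f\in\F[x_1,\dots,x_n]$ is \emph{$(q,s,\Delta)$-tame} if
\[
\rank L_\kappa\bigl(f(z_1+t_1y_{\pi(1)}^q,\dots,z_n+t_ny_{\pi(n)}^q)\bigr)\le\rho_\kappa
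\]
for every $\kappa\ge1$, every field $\K\supseteq\F$, all $z,t\in\K^n$ and every map $\pi:[n]\to[m_\kappa]$. We abbreviate the substituted polynomial as $f(z+ty_\pi^q)$.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $\F$ have characteristic $p$ and let $q=p^\ell$. If $f^q$ has a circuit of size $s$ and depth $\Delta$ over an extension of $\F$, then $f$ is $(q,3s,\Delta+1)$-tame.
\end{lemma}
\begin{proof}
Enlarge $\K$ so that it is algebraically closed and contains the constants of the circuit. Write $g(y)=f(z+ty_\pi)=\sum_ag_ay^a$. Then $g^q=\sum_ag_a^qy^{qa}$ has a circuit of size $3s$ and depth $\Delta+1$. Apply the automorphism $\alpha\mapsto\alpha^{1/q}$ of $\K$ to all its constants. The new circuit computes $\sum_ag_ay^{qa}=f(z+ty_\pi^q)$. Now use part~1 of Theorem~\ref{thm:rank}.
\end{proof}

\begin{theorem}[Tame polynomials have small circuits]\label{thm:main}
Let $\F$ be any field, let $n,d\ge2$, and let $f\in\F[x_1,\dots,x_n]$ be $(q,s,\Delta)$-tame of degree at most $d$. Let $r\ge1$ and $b\ge0$ be integers such that every monomial of $f$ has at most $b$ exponents greater than $r$. With $c_0$ as in Theorem~\ref{thm:rank}, put
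\[
M=\lceil(qr\log s)^{c_0}\rceil,\qquad k=b+rM.
\]
Then $f$ has a circuit over $\F$ of size $(nd)^{O(k)}$.
\end{theorem}

The next two subsections prove this theorem. We may assume $k\le n$, since otherwise the sum of the monomials of $f$ is small enough. We may also assume
\begin{equation}\label{eq:field}
|\F|>n^k(d+1)^k2^Md,
\end{equation}
because an extension of degree $O(k\log(nd))$ achieves this and can be simulated at the end. Fix a set $Z\subseteq\F$ of size $2^Md+1$.

\subsection{A nonsingular system for the coefficients}

Fix a set $I\subseteq[n]$ of size $k$. Call the variables in $I$ by the names $u=(u_1,\dots,u_k)$, call the others $w$, and put $\K=\F(w)$. Let $\cE$ be the set of $a\in\N^k$ that have $|a|\le d$ and at most $b$ entries greater than $r$. Let $\cE^+$ consist of those $a\in\cE$ with no zero entry, and let $\cE^0=\cE\setminus\cE^+$.

Let $V$ be the $\F$-span of $\{u^a:a\in\cE\}$. A field in the subscript denotes extension of scalars, so that $f\in V_\K$. The set $\cE$ is closed under decreasing entries. Hence $\{(u-z)^a:a\in\cE\}$ is also a basis, for every shift $z$.

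A \emph{test} is an $\F$-linear map on $V$ of the form
\[
\Lambda(v)=L_{qe}\bigl(v(z+ty_\pi^q)\bigr),\qquad e\in[r],\quad z,t\in Z^k,\quad\pi:[k]\to[m_{qe}].
\]
Its matrices have at most $2^M$ rows and columns. Let $R_\Lambda$ be the rank of $\Lambda(f)$ over $\K$. Tameness, with the variables $w$ treated as constants in $\K$, gives $R_\Lambda\le\rho_{qe}$.

An \emph{equation} is a minor of order $R_\Lambda+1$ of $\Lambda(v)$, for some test $\Lambda$. It is a polynomial over $\F$ in the coordinates of $v$, and it vanishes at $v=f$. Let $\cT\subseteq V_\K$ be the common kernel of the differentials of all equations at $f$.

\begin{lemma}\label{lem:Tlow}
Let $\K'\supseteq\K$ and $v\in\cT_{\K'}$. Then $\rank L_{qe}(v(z+ty_\pi^q))\le2\rho_{qe}$ for all $e\in[r]$, all $\pi$ and all $z,t\in(\K')^k$.
\end{lemma}
\begin{proof}
For $z,t\in Z^k$, apply Lemma~\ref{lem:tangent} to $\Lambda(f)$ and $\Lambda(v)$. The minors of order $2\rho_{qe}+1$ are polynomials in $(z,t)$ of degree at most $2^Md<|Z|$. They vanish on $Z^{2k}$, and so they vanish identically.
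\end{proof}

The following lemma is the step that overcomes inseparability.

\begin{lemma}\label{lem:transversal}
Let $z=(z_1,\dots,z_k)$ be new variables. No nonzero element of $\cT_{\K(z)}$ lies in the span of $\{(u-z)^a:a\in\cE^+\}$.
\end{lemma}
\begin{proof}
Suppose that $v$ is such an element. After clearing denominators, we have $v\in\cT\otimes_\K\K[z]$ and
\[
v=\sum_{a'\in\cE^+}v_{a'}(z)\,(u-z)^{a'},\qquad v_{a'}\in\K[z].
\]
Let $a$ be the lexicographically least exponent with $v_a\ne0$. At least $k-b=rM$ entries of $a$ lie in $[r]$, so at least $M$ of them share a value $e\in[r]$. Put $m=m_{qe}\le M$, and let $J\subseteq[k]$ be a set of $m$ positions at which $a$ equals $e$.

For $j\in\N^k$, let $D^{(j)}$ denote the Hasse derivative in $z$. That is, replace $z$ by $z+\zeta$, keep $u$ fixed, and take the coefficient of $\zeta^j$. The space $\cT$ does not depend on $z$, so $D^{(j)}v\in\cT_{\K(z)}$. Explicitly,
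\[
D^{(j)}v=\sum_{a'}\ \sum_{0\le i\le j}(-1)^{|i|}\binom{a'}{i}\bigl(D^{(j-i)}v_{a'}\bigr)(z)\,(u-z)^{a'-i},
\]
where $i\le j$ is meant entrywise and $\binom{a'}i=\prod_l\binom{a'_l}{i_l}$. Every exponent $a'-i$ that occurs is lexicographically at least $a-j$, with equality only for $a'=a$ and $i=j$.

For $S\subseteq J$, take $j=a-e\one_S$. Each $j_l$ is $0$ or $a_l$, so $\binom aj=1$ in every characteristic. Dividing $D^{(j)}v$ by $\pm v_a(z)$, we get an element $v^S\in\cT_{\K(z)}$ with
\[
v^S=(u-z)^{e\one_S}+\text{lexicographically larger terms in }u-z.
\]

Let $\pi:[k]\to[m]$ map $J$ bijectively onto $[m]$. Apply part~2 of Theorem~\ref{thm:rank} over $\K(z)$ with $\kappa=qe$, and write the resulting polynomial as $P=\sum_{S\subseteq J}P_S\prod_{l\in S}y_{\pi(l)}$. Let $\gamma_l=(d+1)^{k-l}$, so that the inner product with $\gamma$ orders $\{0,\dots,d\}^k$ lexicographically. For a new variable $\eps$, put
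\[
\tilde v=\sum_{S\subseteq J}P_S\,\eps^{-e\sum_{l\in S}\gamma_l}\,v^S\in\cT_{\K(z,\eps)},\qquad
t_l=\begin{cases}\eps^{\gamma_l}&l\in J,\\0&l\notin J.\end{cases}
\]
Then $\tilde v(z+ty_\pi^q)$ is a polynomial in $\eps$ whose value at $\eps=0$ is $P(y_1^{qe},\dots,y_m^{qe})$. Its image under $L_{qe}$ therefore has rank greater than $2\rho_{qe}$. This contradicts Lemma~\ref{lem:Tlow}.
\end{proof}

\begin{lemma}[Recovering the coefficients of full support]\label{lem:extend}
There is a nonzero $\Theta_I\in\F[x]$ of degree at most $(d+1)^k2^Md$ with the following property. Let $\xi\in\F^n$ satisfy $\Theta_I(\xi)\ne0$, and write $f(\xi+x)=\sum_{a\in\cE}f_a(w)u^a$. Then there is a multi-output circuit $\Phi_I$ over $\F$, of size $d^{O(k)}$, such that
\[
\Phi_I\bigl((f_a)_{a\in\cE^0}\bigr)\equiv(f_a)_{a\in\cE^+}\pmod{\langle w\rangle^{d+1}}.
\]
\end{lemma}
\begin{proof}
There is nothing to prove if $\cE^+$ is empty. Otherwise, by Lemma~\ref{lem:transversal}, we can choose $|\cE^+|$ equations $E_j$ for which the square matrix
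\[
H(z,w)=\Bigl(\,dE_j|_f\bigl((u-z)^a\bigr)\Bigr)_{j,\ a\in\cE^+}
\]
is nonsingular. Its entries are polynomials in $\F[z,w]$ of degree at most $2^Md$. Let $\Theta_I=\det H(u,w)$.

Let $\xi_I$ be the restriction of $\xi$ to $I$. Define a polynomial map $G$ over $\F$ by
\[
G_j(X,Y)=E_j\Bigl(\sum_{a\in\cE^0}X_a(u-\xi_I)^a+\sum_{a\in\cE^+}Y_a(u-\xi_I)^a\Bigr).
\]
Write $f^0=(f_a)_{a\in\cE^0}$ and $f^+=(f_a)_{a\in\cE^+}$. The identity $E_j(f)=0$ survives a shift of $w$, so $G(f^0,f^+)=0$. The Jacobian $\partial G/\partial Y$ at $(f^0,f^+)$ is congruent modulo $\langle w\rangle$ to the invertible constant matrix $H(\xi)$.

The circuit $\Phi_I(X)$ starts from the constant vector $Y^{(0)}=f^+(0)$, computes
\[
Y^{(i+1)}=Y^{(i)}-H(\xi)^{-1}G(X,Y^{(i)}),
\]
and outputs $Y^{(d)}$. Take $X=f^0$ and suppose $Y^{(i)}\equiv f^+\pmod{\langle w\rangle^{i+1}}$. Taylor expansion gives
\[
G(f^0,Y^{(i)})\equiv H(\xi)\,(Y^{(i)}-f^+)\pmod{\langle w\rangle^{i+2}}.
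\]
Hence $Y^{(i+1)}\equiv f^+\pmod{\langle w\rangle^{i+2}}$, and the output is correct by induction.

Each $G_j$ is a determinant of order at most $2^M\le2^k$. Its entries are linear forms in at most $(d+1)^k$ variables. This gives the size bound.
\end{proof}

\subsection{Introducing the variables one at a time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:field}, there is a point $\xi\in\F^n$ with $\Theta_I(\xi)\ne0$ for all sets $I$ of size $k$. For $0\le i\le n$ and a monomial $Q$ in $x_{i+1},\dots,x_n$, let $F_{i,Q}\in\F[x_1,\dots,x_i]$ be the coefficient of $Q$ in $f(\xi+x)$, viewed as a polynomial in $x_{i+1},\dots,x_n$.

Stage $i$ of the circuit computes $F_{i,Q}$ modulo $\langle x\rangle^{d+1}$, for every $Q$ of degree at most $d$ that involves fewer than $k$ variables. At stage $0$ these are constants. To pass to the next stage we use
\[
F_{i+1,Q}=\sum_{j=0}^{d-\deg Q}x_{i+1}^j\,F_{i,\,x_{i+1}^jQ}.
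\]
A term on the right is already available unless $x_{i+1}^jQ$ involves exactly $k$ variables. In that case, let $I\subseteq\{i+1,\dots,n\}$ be their index set. If the exponent vector of this monomial is outside $\cE$, the term is zero. Otherwise, set $x_l=0$ in the congruence of Lemma~\ref{lem:extend} for all $l>i$ with $l\notin I$. This turns each $f_a(w)$ into $F_{i,u^a}$. All inputs of $\Phi_I$ are thus available at stage $i$, and the missing term is among its outputs. Since $\Phi_I$ is a polynomial map, it respects congruences modulo $\langle x\rangle^{d+1}$.

Each stage uses at most $n^k$ of the circuits $\Phi_I$, and so it adds $(nd)^{O(k)}$ wires. Stage $n$ computes $F_{n,1}=f(\xi+x)$ modulo $\langle x\rangle^{d+1}$. Applying $\Hom_{\le d}$ and undoing the shift gives $f$.
\end{proof}

\subsection{Complexity of roots and general factors}

\begin{proof}[Proof of the size bound in Theorem~\ref{thm:roots}]
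By Lemma~\ref{lem:tame}, $f$ is $(q,3s,\Delta+1)$-tame. Apply Theorem~\ref{thm:main} with $b=0$, and use $n\le s$ and $\deg f\le s^\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
The polynomial $g$ is a constant times a product of at most $\deg f\le s^\Delta$ irreducible polynomials. So we may assume that $g$ is irreducible. Let $q$ be the largest power of the characteristic that divides its multiplicity. By Theorem~\ref{thm:bkr} and Lemma~\ref{lem:tame}, $g$ is $(q,s',\Delta')$-tame, where $\Delta'=\Delta+O(1)$ and $\log s'=O(\Delta\log s)$. Let $c_0=c_0(\Delta')$.

For part 1, note that $g^q$ divides $f$. Hence $q$ and the individual degree of $g$ are both at most $r$. Apply Theorem~\ref{thm:main} with $b=0$.

For part 2, let $\eps=1/(2c_0+2)$ and $r=\lceil d^\eps\rceil$. If $q>r$, then $\deg g\le d/q\le d^{1-\eps}$. So $g$ has at most $(n+1)^{d^{1-\eps}}$ monomials, and we write them out. If $q\le r$, we apply Theorem~\ref{thm:main} with $b=\lfloor d/r\rfloor$, which is allowed because $\deg g\le d$. Then
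\[
k\le d/r+r\lceil(r^2\log s')^{c_0}\rceil=O\bigl(d^{1-\eps}(\log s)^{c_0}\bigr),
\]
with the implied constant depending on $\Delta$. Since $\log(nd)=O(\Delta\log s)$, the bound follows.
\end{proof}

\section{Other applications}\label{sec:apps}

\subsection{A randomized algorithm for roots}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:roots}]
We follow Section~\ref{sec:closure} with $b=0$ and $d=s^\Delta$. Call a quantity \emph{small} if it is at most $2^{\poly(q,r,\log s)}$. We can evaluate $f$ over any finite extension of $\F$, by evaluating $f^q$ and inverting the Frobenius map. If $k>n$, we interpolate $f$ directly.

Otherwise, the number of pairs $(I,\Lambda)$ of a set and a test is at most $n^krM^k|Z|^{2k}$, which is small. The matrices of $L_\kappa$ can be written down from their definition. Pass to an extension field if necessary, and choose the coordinates of $\xi$ at random from a subset of suitable small size. By the Schwartz--Zippel lemma, with probability at least $2/3$ the following hold for all $I$ and $\Lambda$: we have $\Theta_I(\xi)\ne0$, and the matrix $\Lambda(f)$ still has rank $R_\Lambda$ when the variables outside $I$ are set according to $\xi$.

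For each $I$, interpolate this restriction of $f$, and call it $f_I\in V$. The polynomials $f_I$ give the constants of stage $0$, the vectors $Y^{(0)}$ and the ranks $R_\Lambda$. It remains to choose the equations. For each test, find a nonsingular submatrix of $\Lambda(f_I)$ of order $R_\Lambda$, and list the minors obtained by adding one row and one column to it.

Suppose that the differentials of the listed minors at $f_I$ vanish on $v$. Then the Schur complement of the chosen submatrix in $\Lambda(f_I+\eps v)$ is $O(\eps^2)$, and hence so are all minors of order $R_\Lambda+1$. Thus the listed differentials span the differentials of all equations at $f_I$. Since $\Theta_I(\xi)\ne0$, Gaussian elimination finds $|\cE^+|$ listed equations for which $H(\xi)$ is invertible. The construction of $\Phi_I$ works for any such choice. All steps use a small number of field operations.
\end{proof}

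\subsection{Reduction modulo a prime}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
Take $L_\kappa$ for size $3s$ and depth $\Delta+1$, and fix $\kappa$ and $\pi$. The minors of order $\rho_\kappa+1$ of $L_\kappa(f(z+ty_\pi))$ are polynomials in $\Z[z,t]$. By part~1 of Theorem~\ref{thm:rank}, they vanish at all complex points, so they are zero. They remain zero modulo $p$. Thus $f\bmod p$ is $(1,3s,\Delta+1)$-tame over $\F_p$, and Theorem~\ref{thm:main} applies with $b=0$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item \textbf{Large Frobenius powers:} Can the bounds in Theorem~\ref{thm:rank} be made to depend on $\log\kappa$ in place of $\kappa$? By the proof above, all factors of constant-depth circuits over finite fields would then have circuits of quasipolynomial size.
\item \textbf{Other models:} Section~\ref{sec:closure} uses constant depth only to obtain rank conditions. Can $p$-th roots of general circuits be computed in subexponential size without such conditions?
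\end{enumerate}

\end{document}
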